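\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wand}{\mathrel{-\!\!\ast}}
\newcommand{\vs}{\Rrightarrow}
\newcommand{\hp}{\mapsto^{1/2}}
\newcommand{\gv}{\Mapsto^{1/2}}
\newcommand{\bigsep}{\mathop{\mbox{\Large$\ast$}}}
\newcommand{\cont}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Deque}{\mathsf{Deque}}
\newcommand{\DequeInv}{\mathsf{DequeInv}}
\newcommand{\OwnDeque}{\mathsf{OwnDeque}}
\newcommand{\Own}{\mathsf{Own}}
\newcommand{\Half}{\mathsf{Half}}
\newcommand{\Now}{\mathsf{Now}}
\newcommand{\Seen}{\mathsf{Seen}}
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\None}{\mathsf{None}}
\newcommand{\Some}{\mathsf{Some}}
\newcommand{\ltop}{\mathit{top}}
\newcommand{\lbot}{\mathit{bot}}

\title{A Short Verification of the Chase-Lev Deque\\ in Concurrent Separation Logic}
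\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chase-Lev deque is a work-stealing deque that keeps its tasks in a circular
array and replaces the array when it fills up. Choi proved in the Iris separation
logic that its operations are logically atomic. To handle stealers that read from
a replaced array, that proof divides an execution into eras and archives the last
state of each. Current, past and archived states are related by thirteen
purpose-built proof rules.

We prove the same theorem, for the same program, without eras or archives. The
proof rests on one monotonicity property: until the top index changes, the first
task stays first, and every array that holds it at that index continues to hold
it. The property applies to current and replaced arrays alike, so the proof of
stealing never asks whether a resize has happened. We also obtain a slightly
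stronger specification, in which a pop fails only on an empty deque. The proof is
given in full on paper and has not been mechanized.
\end{abstract}

\noindent\textbf{Keywords:} work-stealing, Chase-Lev deque, separation logic,
logical atomicity, monotonicity

\section{Introduction}

\subsection{Background: Work-stealing with a Resizable Array}

A work-stealing scheduler gives every worker a deque of tasks. The worker, called
the \emph{owner}, pushes and pops at the bottom end, while idle workers, called
\emph{stealers}, take tasks from the top end. The deque of Chase and
Lev~\cite{cl} does this without locks and without a bound on the number of tasks.
When its circular array is full, the owner copies the tasks to a larger one and
carries on without waiting for the stealers.

\subsection{Problem: The Cost of Verifying Resizing}

\subsubsection{Prior Works}

L\^e et al.~\cite{le} gave a pen-and-paper correctness proof for a relaxed-memory
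version of the deque. Mutluergil and Tasiran~\cite{mt} proved
linearizability~\cite{hw} by layered refinement, for an infinite array that never
needs to be resized. Choi~\cite{choi} verified the resizable deque in
Iris~\cite{iris} against a logically atomic specification, and mechanized the
proof in Coq. This is the theorem we reprove, and Choi's proof is the simplest
earlier one that we know. More recently, Allain and Scherer~\cite{as} verified an
OCaml~5 implementation with the help of prophecy variables.

\subsubsection{Verification Challenges}

A stealer loads the array pointer, later loads a value from that array, and later
still claims the value by a compare-and-swap (CAS) on the top index. Between these
steps the owner may pop, push, wrap around and replace the array any number of
times. If the CAS succeeds, the loaded value must nevertheless be the first task.

Choi observes that the first task is preserved until the top index increases, and
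expresses this as a relation between the \emph{current} arrays of two states. To
apply that relation to a replaced array, one must go back to the last moment at
which the array was current. The proof therefore gives each array an era with its
own counter, archives the state at the end of the era, and shows that this state
lies between the stealer's two loads.

\subsection{Our Solution: One Order on States}

We compare each array with \emph{itself} at a later time. Consider the set of all
arrays, current or not, that hold the first task at the top index. While the top
index stays the same, this set can only grow. Every step of the algorithm
therefore goes up in a lexicographic order, and the moment at which an array was
replaced plays no role. This simplifies the verification in three ways (see
Table~\ref{tab:cmp}).
\begin{itemize}
\item Interference between threads is handled by one elementary lemma about tuples
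  of integers and lists (Lemma~\ref{lem:order}). It enters Iris through a standard
  monotone ghost variable.
\item The proof of \texttt{steal} has no case for a replaced array, and the proof
  of resizing does no bookkeeping for the old array.
\item The stored bottom index is treated as a mere lower bound on a logical bottom
  index. One rule then covers all four stores to it, and none of them is a commit
  point.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
 & Choi~\cite{choi} & This paper\\ \hline
Plain ghost variables & 2 & 2\\
Ghost maps & 2 & 0\\
Monotone ghost variables & 1, plus 1 per array & 1\\
Theory of deque states & 3 Iris predicates, 13 rules & 1 preorder, 3 pure properties\\
Record of a replaced array & cells, era, archived state & cells\\
Case split on resizing in \texttt{steal} & yes & no\\
Failed \texttt{pop} specified to imply emptiness & no & yes\\
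Mechanized & yes & no
\end{tabular}
\caption{Two proofs of the specification of the resizable deque.}
\label{tab:cmp}
\end{table}

Sections~\ref{sec:deque} and~\ref{sec:iris} fix the program and the logic.
Section~\ref{sec:verif} states and proves the theorem, using no result
of~\cite{choi}. Section~\ref{sec:concl} discusses the ideas we have borrowed.

\section{Background: Chase-Lev Deque}\label{sec:deque}

\subsection{Structure}

We work in HeapLang, the sequentially consistent language of Iris, whose integers
are unbounded. An \emph{array} is a pair $d=(a,n)$ of a location and a size
$|d|=n\ge1$. A deque is a triple of locations $p=(C,\ltop,\lbot)$, which store the
current array, the top index and the bottom index.

Indexing is circular. The program computes the address of entry $k$ of $d=(a,n)$
as $\mathtt{at}(d,k)=a+(k\mathbin{\mathrm{rem}}n)$. All indices used will be
positive, so this is $a+(k\bmod n)$. For a nonempty list $L$, we write $L[k]$ for
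its entry at position $k\bmod|L|$, and $L[k\leftarrow v]$ for $L$ with that entry
replaced by $v$. The slice $L[t..b)$ is the list $[L[t],\dots,L[b-1]]$, and $+$
concatenates lists.

\subsection{Implementation}

Figure~\ref{fig:code} shows the program of~\cite{choi} in a lighter syntax, with
the same memory accesses in the same order. The copying loop of \texttt{grow} is
described there in words, and our proof works for any order of copying. Each load
(\texttt{!}), store (\texttt{<-}) and CAS is a separate atomic step. Only the owner
calls \texttt{push} and \texttt{pop}, and arrays are never freed.

\begin{figure}[t]
\small
\begin{verbatim}
new(n):                                   grow(d, i, j):
     a := AllocN(n, 0)                         d' := (AllocN(2*|d|, 0), 2*|d|)
     return (ref (a,n), ref 1, ref 1)          for k in [i,j): at(d',k) <- !at(d,k)
                                               return d'

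push(p, v):                               pop(p):
 U1  j := !bot                             P1  j := !bot - 1
 U2  i := !top                             P2  d := !C
 U3  d := !C                               P3  bot <- j
 U4  if i + |d| <= j + 1:                  P4  i := !top
         C <- grow(d, i, j)                P5  if j < i: { bot <- i; return None }
 U5  d' := !C                              P6  v := !at(d,j)
 U6  at(d',j) <- v                         P7  if i < j: return Some(v)
 U7  bot <- j + 1                          P8  ok := CAS(top, i, i+1)
                                           P9  bot <- i + 1
steal(p):                                  P10 return (if ok then Some(v) else None)
 S1  i := !top
 S2  j := !bot
 S3  d := !C
 S4  if j <= i: return None
 S5  v := !at(d,i)
 S6  return (if CAS(top, i, i+1) then Some(v) else None)
\end{verbatim}
\caption{The Chase-Lev deque, where $p=(C,\ltop,\lbot)$.}
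\label{fig:code}
\end{figure}

\subsection{Intuition}

Suppose the deque is nonempty, with top index $t$ and first task $x$. Removing $x$
takes a CAS on $\ltop$, even for the owner. Until then, a push writes to a slot
other than that of $t$, a pop writes to no array, and a resize adds one more array
with $x$ at index $t$. So an array that holds $x$ at index $t$ keeps it there, and
it does not matter which of these arrays a stealer reads.

\section{Background: Iris Separation Logic}\label{sec:iris}

We use the following standard features of Iris~\cite{iris}. The logic is affine,
so resources may be discarded. The view shift $P\vs Q$ turns $P$ into $Q$ by a
ghost update.

\subsection{Points-to Assertions and Invariants}

Fractional assertions $\ell\mapsto^q v$ split and join by adding fractions. Two of
them for the same location agree on the value, and their fractions sum to at most
$1$. A load needs any fraction. For a store or a CAS we use the full assertion
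$\ell\mapsto v$, which is also what allocation provides. For an array $d=(a,n)$,
let $d\mapsto^q L$ mean that $|L|=n$ and
$\bigsep_{0\le k<n}(a+k)\mapsto^q L[k]$.

An owned assertion $I$ can be turned into a persistent invariant $\boxed{I}$. Any
thread may then \emph{open} it to obtain $I$ for one atomic step, and must
\emph{close} it by giving $I$ back. Our only invariant has a fixed namespace
$\mathcal N$. Its body consists of points-to assertions, discrete ghost state and
pure facts. It is therefore timeless, and later modalities can be ignored.

\subsection{Ghost States}

A \emph{ghost variable} is allocated as two halves $\gamma\gv x$. The halves agree
on $x$, and a thread holding both may change $x$ at will.

A \emph{monotone ghost variable}~\cite{tb} ranges over any preordered set. It has
an assertion $\Now^\gamma(\sigma)$ and a persistent assertion
$\Seen^\gamma(\sigma)$, with the rules
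\begin{gather}
\mathsf{True}\vs\exists\gamma.\ \Now^\gamma(\sigma),\label{eq:alloc}\\
\Now^\gamma(\sigma)\vs\Now^\gamma(\sigma')\ast\Seen^\gamma(\sigma')
  \qquad\text{if }\sigma\sqsubseteq\sigma',\label{eq:update}\\
\Seen^\gamma(\sigma)\ast\Now^\gamma(\sigma')\vdash\sigma\sqsubseteq\sigma'.
  \label{eq:valid}
\end{gather}
To obtain these, take the authoritative resource algebra of sets under union. In
it, $\circ Y$ is persistent, ${\bullet X}\cdot{\circ Y}$ is valid exactly when
$Y\subseteq X$, and $\bullet X$ can be updated to ${\bullet X'}\cdot{\circ X'}$
whenever $X\subseteq X'$. Let $\Now^\gamma(\sigma)$ and $\Seen^\gamma(\sigma)$ own
$\bullet X$ and $\circ X$ respectively, for
$X=\{\tau\mid\tau\sqsubseteq\sigma\}$. Then \eqref{eq:alloc} is ghost allocation,
\eqref{eq:update} follows from transitivity, and \eqref{eq:valid} from reflexivity.

\subsection{Logical Atomicity}

A logically atomic triple~\cite{tada,future} expresses linearizability inside the
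logic. We use the form $\langle l.\,P(l)\rangle\ e\ \langle w.\,Q(l,w);\,R\rangle$
of~\cite{choi}. It says that $e$ turns $P(l)$ into $Q(l,w)$ at a single instant,
its \emph{commit point}, and delivers the \emph{private postcondition} $R$ when it
returns $w$. An omitted $R$ is $\mathsf{True}$.

To prove the triple, one proves the Hoare triple $\{\AU\}\ e\ \{w.\,\Phi(w)\}$ for
arbitrary $\Phi$. All we need to know about the \emph{atomic update} $\AU$ is
\[
\AU\ \vs^{\top\setminus\mathcal N,\ \emptyset}\
\exists l.\ P(l)\ast\forall w.\
\bigl(Q(l,w)\vs^{\emptyset,\ \top\setminus\mathcal N}(R\wand\Phi(w))\bigr),
\]
where the inner view shift can be used once. The superscripts are the masks before
and after each shift, and they allow $\AU$ to be used while our invariant is open.
Using it with return value $w$ is called \emph{committing $w$}. A call must thus
commit once, return the committed value, and own $R$ when it returns.

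\section{Full Verification of Chase-Lev Deque}\label{sec:verif}

\subsection{Specification}

\begin{theorem}\label{thm:main}
There are predicates $\DequeInv^\gamma$, $\Deque^\gamma$ and $\OwnDeque^\gamma$
for which the program of Figure~\ref{fig:code} satisfies
\[
\{0<n\}\ \mathtt{new}(n)\ \bigl\{p.\ \exists\gamma.\
\boxed{\DequeInv^\gamma(p)}\ast\Deque^\gamma([\,])\ast\OwnDeque^\gamma(p)\bigr\},
\]
and $\boxed{\DequeInv(p)}$ entails each of the following (we omit $\gamma$):
\begin{align*}
&\OwnDeque(p)\wand\langle l.\,\Deque(l)\rangle\ \mathtt{push}(p,v)\
  \langle\Deque(l+[v]);\ \OwnDeque(p)\rangle,\\
&\OwnDeque(p)\wand\langle l.\,\Deque(l)\rangle\ \mathtt{pop}(p)\
  \langle w.\,\exists l'.\,\Deque(l')\ast\mathsf{Popped}(l,w,l');\
  \OwnDeque(p)\rangle,\\
&\langle l.\,\Deque(l)\rangle\ \mathtt{steal}(p)\
  \langle w.\,\exists l'.\,\Deque(l')\ast\mathsf{Stolen}(l,w,l')\rangle,
\end{align*}
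where
\begin{align*}
\mathsf{Popped}(l,w,l')&:=(w=\None\wedge l=l'=[\,])\ \vee\
  (\exists v.\ w=\Some(v)\wedge l=l'+[v]),\\
\mathsf{Stolen}(l,w,l')&:=(w=\None\wedge l=l')\ \vee\
  (\exists v.\ w=\Some(v)\wedge l=[v]+l').
\end{align*}
\end{theorem}

Weakening $l=l'=[\,]$ to $l=l'$ gives exactly the specification of~\cite{choi}. As
there, a steal is allowed to fail on a nonempty deque.

\subsection{Deque States}

A \emph{state} is a tuple $\sigma=(t,b,c,M)$. Here $M$ is a finite map that sends
each array $d$ in its domain to a list of length $|d|$, and
\[
c\in\dom M,\qquad 1\le t\le b<t+|c|.
\]
The integer $t$ is the top index, $b$ is the \emph{logical} bottom index, and $c$
is the current array. The map $M$ gives the present values in every array that has
ever been stored in $C$. The \emph{contents} of $\sigma$ are
$\cont\sigma:=M(c)[t..b)$. Primes and subscripts on a state carry over to its
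components.

States change by the four \emph{moves} of Figure~\ref{fig:moves}. In each row, the
premise ensures that the result is again a state. The last column is immediate,
except that \textsc{Push} uses
\begin{equation}\label{eq:nowrap}
L[b\leftarrow v][k]=L[k]\qquad\text{for }t\le k<b,
\end{equation}
which holds because $0<b-k<|c|$.

\begin{figure}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
Move & Premise & New state & New contents\\ \hline
\textsc{Resize} & $c'\notin\dom M$, \ $|L'|=|c'|$, &
  $(t,b,c',M[c'\mapsto L'])$ & $l$\\
 & $b<t+|c'|$, \ $L'[t..b)=l$ & &\\
\textsc{Push} & $b+1<t+|c|$ &
  $(t,b+1,c,M[c\mapsto L[b\leftarrow v]])$ & $l+[v]$\\
\textsc{Pop} & $t<b-1$ & $(t,b-1,c,M)$ & $l$ without its last entry\\
\textsc{Take} & $t<b$ & $(t+1,b,c,M)$ & $l$ without its first entry
\end{tabular}
\caption{The moves from $\sigma=(t,b,c,M)$, where $L=M(c)$ and $l=\cont\sigma$.}
\label{fig:moves}
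\end{figure}

\begin{lemma}\label{lem:order}
There is a preorder $\sqsubseteq$ on states with the following properties.
\begin{enumerate}
\item[\textup{(a)}] If $\sigma\sqsubseteq\sigma'$, then $t\le t'$ and
  $\dom M\subseteq\dom M'$.
\item[\textup{(b)}] If a move leads from $\sigma$ to $\sigma'$, then
  $\sigma\sqsubseteq\sigma'$.
\item[\textup{(c)}] If $\sigma_1\sqsubseteq\dots\sqsubseteq\sigma_5$, $t_1<b_2$
  and $t_5=t_1$, then $t_5<b_5$ and $M_5(c_5)[t_5]=M_4(c_3)[t_1]$.
\end{enumerate}
\end{lemma}

The five states in (c) correspond to the five memory accesses of \texttt{steal}.
We prove the lemma in Section~\ref{sec:order}.

\subsection{Resource Definitions}

The name $\gamma$ encodes a triple $(\gamma_q,\gamma_b,\gamma_s)$: ghost variables
for the contents and the logical bottom, and a monotone ghost variable over
$\sqsubseteq$. For $p=(C,\ltop,\lbot)$, define
\begin{align*}
\Deque(l)&:=\gamma_q\gv l,\\
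\Half(b,\beta,c)&:=\gamma_b\gv b\ \ast\ \lbot\hp\beta\ \ast\ C\hp c,\\
\Own(b,\beta,c,L)&:=\Half(b,\beta,c)\ \ast\ c\hp L,\\
\OwnDeque(p)&:=\exists b,c,L.\ \Own(b,b,c,L),\\
\DequeInv(p)&:=\exists\text{ a state }\sigma=(t,b,c,M).\ \exists\beta\le b.\
  \Now^{\gamma_s}(\sigma)\ \ast\ \Deque(\cont\sigma)\\
&\qquad\ast\ \ltop\mapsto t\ \ast\ \Half(b,\beta,c)\ \ast\
  \bigsep_{d\in\dom M}d\hp M(d).
\end{align*}
The last two are false if $p$ is not a triple of locations. The stored bottom
$\beta$ may lag behind $b$ during a call by the owner, and equals $b$ between such
calls. We use these resources in four ways.

\paragraph{Chain.} Whenever we open the invariant and find a state $\sigma$, we
keep $\Seen^{\gamma_s}(\sigma)$, by \eqref{eq:update} with $\sigma'=\sigma$. By
\eqref{eq:valid}, the states found during one call form a $\sqsubseteq$-chain. In
particular, once a call has read $i$ from $\ltop$, every state it finds has
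$t\ge i$, by Lemma~\ref{lem:order}(a).

\paragraph{Agreement.} A thread holding $\Own(b,\beta,c,L)$ can load $\lbot$, $C$
and the cells of $c$ without the invariant. If it opens the invariant, it finds
the same $b$, $\beta$ and $c$, and $M(c)=L$, because halves agree. It then holds
$\gamma_b$, $\lbot$, $C$ and the cells of $c$ in full.

\paragraph{Storing the bottom.} The invariant requires of $\beta$ only that
$\beta\le b$. Opening it, storing, and closing it with the same state therefore
proves
\begin{equation}\label{eq:bot}
\{\Own(b,\beta,c,L)\}\ \ \lbot\leftarrow\beta'\ \ \{\Own(b,\beta',c,L)\}
\qquad\text{for all }\beta'\le b.
\end{equation}

\paragraph{Moving and committing.} To \emph{make a move} from the state $\sigma$
just found is to close the invariant with the resulting state $\sigma'$. We advance
$\Now$ by \eqref{eq:update} and Lemma~\ref{lem:order}(b). For \textsc{Push} and
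\textsc{Pop}, which only the owner makes, we also update $\gamma_b$. Every move
that changes the contents will be accompanied by a commit. There $\AU$ supplies the
other half $\Deque(l)$, so $l=\cont\sigma$, and we update both halves to
$\cont{\sigma'}$ and hand one back. A commit without a move hands $\Deque(l)$ back
unchanged. It remains to check, at each use, the premise of the move, the points-to
assertions, the bound $\beta\le b'$, and the committed value.

\subsection{Verification of Each Function}

\subsubsection{New}

Allocation gives $c\mapsto L\ast C\mapsto c\ast\ltop\mapsto1\ast\lbot\mapsto1$ with
$|c|=n\ge1$. Thus $\sigma=(1,1,c,\{c\mapsto L\})$ is a state, and its contents are
empty. Allocate $\gamma_q$ with value $[\,]$, $\gamma_b$ with value $1$, and
$\Now^{\gamma_s}(\sigma)$. Splitting the resources gives
$\DequeInv(p)\ast\Deque([\,])\ast\Own(1,1,c,L)$, and we turn the first conjunct
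into an invariant.

\subsubsection{Push}

For $1\le i\le b<i+|c|$, the function \texttt{grow} satisfies
\[
\{c\hp L\}\ \mathtt{grow}(c,i,b)\
\{c'.\ \exists L'.\ c\hp L\ast c'\mapsto L'\ast|c'|=2|c|\ast L'[i..b)=L[i..b)\}.
\]
The loop invariant is that we hold both array assertions and that $L'[k]=L[k]$ for
every index $k$ copied so far. It is preserved because the indices in $[i,b)$ are
distinct modulo $2|c|$.

We start \texttt{push} with $\Own(b,b,c,L)$.
\begin{itemize}
\item U1--U3. We read $j=b$ and $d=c$. We open the invariant to read $i$, and learn
  $1\le i\le b<i+|c|$.
\item U4, if the test fails. Then $b+1<i+|c|$.
\item U4, if the test succeeds. We obtain $c'\mapsto L'$ from \texttt{grow}, and
  $b+1\le i+|c|<i+|c'|$. Open the invariant for the store to $C$. We own the first
  cell of $c'$ in full, while the invariant owns half of the first cell of each
  array in $\dom M$, so $c'\notin\dom M$. Since $t\ge i$, we also have $b<t+|c'|$
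  and $L'[t..b)=L[t..b)$. Store $c'$ and make the move \textsc{Resize}, giving half
  of $c'\mapsto L'$ to the invariant. We discard our half of the old array and keep
  $\Own(b,b,c',L')$.
\item U5. After renaming, both branches leave us with $\Own(b,b,c,L)$ and
  $b+1<i+|c|$. We read $d'=c$.
\item U6. Open the invariant and store $v$, which turns $L$ into
  $L[b\leftarrow v]$. Since $t\ge i$, we have $b+1<t+|c|$. Make the move
  \textsc{Push} and commit. The stored bottom is $b\le b+1$, and we keep
  $\Own(b+1,b,c,L[b\leftarrow v])$.
\item U7. By \eqref{eq:bot}, storing $b+1$ restores $\OwnDeque(p)$.
\end{itemize}

\subsubsection{Pop}

We start with $\Own(b,b,c,L)$. Lines P1 and P2 give $j=b-1$ and $d=c$, and P3 gives
$\Own(b,b-1,c,L)$ by \eqref{eq:bot}. At P4 we open the invariant and read $i$, with
$1\le i\le b$. Before closing it we distinguish three cases.
\begin{itemize}
\item $i=b$. The contents are empty, and we commit $\None$. Line P5 stores $b$ to
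  $\lbot$, which restores $\OwnDeque(p)$ by \eqref{eq:bot}, and returns $\None$.
\item $i<b-1$. Make the move \textsc{Pop} and commit $\Some(L[b-1])$. The stored
  and logical bottoms are now equal, so we keep $\Own(b-1,b-1,c,L)$. With it, P6
  reads $v=L[b-1]$. Line P7 returns $\Some(v)$, and we have $\OwnDeque(p)$.
\item $i=b-1$. Close the invariant unchanged. Line P6 reads $v=L[i]$, and we reach
  P8. There we open the invariant and find a top index $t$ with $i\le t\le b=i+1$.
  If $t=i$, the contents are $[v]$ and the CAS succeeds; make the move
  \textsc{Take} and commit $\Some(v)$. If $t=b$, the contents are empty and the CAS
  fails; commit $\None$. Either way, P9 stores $b$ to $\lbot$, which restores
  $\OwnDeque(p)$ by \eqref{eq:bot}, and P10 returns the committed value.
\end{itemize}

\subsubsection{Steal}

We open the invariant at every memory access. Let
$\sigma_1\sqsubseteq\sigma_2\sqsubseteq\cdots$ be the states found.
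\begin{itemize}
\item S1--S3. We read $i=t_1\ge1$, some $j\le b_2$, and $d=c_3$.
\item S4. If $j\le i$, we commit $\None$ and return it. Otherwise $t_1<b_2$.
\item S5. By Lemma~\ref{lem:order}(a), $c_3\in\dom M_3\subseteq\dom M_4$. So the
  invariant provides $c_3\hp M_4(c_3)$, and we read $v=M_4(c_3)[t_1]$.
\item S6. If $t_5\ne t_1$, the CAS fails, and we commit $\None$. Otherwise it
  succeeds, and Lemma~\ref{lem:order}(c) says that $t_5<b_5$ and that $v$ is the
  first entry of $\cont{\sigma_5}$. We then make the move \textsc{Take} and commit
  $\Some(v)$. In both cases the committed value is returned.
\end{itemize}

\subsection{Construction of the Order}\label{sec:order}

Only Lemma~\ref{lem:order} remains. For a state $\sigma=(t,b,c,M)$, let
\[
F(\sigma):=\{(d,x)\mid t<b,\ d\in\dom M,\ M(d)[t]=x=M(c)[t]\}.
\]
So $(d,x)\in F(\sigma)$ means that $x$ is the first task and that $d$ holds it at
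the top index. The set is empty if $t=b$, and contains $(c,M(c)[t])$ if $t<b$.
Define
\[
\sigma\sqsubseteq\sigma'\quad:\Longleftrightarrow\quad
\dom M\subseteq\dom M'\ \wedge\
\bigl(t<t'\ \vee\ (t=t'\wedge F(\sigma)\subseteq F(\sigma'))\bigr).
\]

\begin{proof}[Proof of Lemma~\ref{lem:order}]
The relation is the conjunction of an inclusion and a lexicographic comparison, so
it is a preorder. Property (a) is immediate.

(b) No move shrinks $\dom M$, and \textsc{Take} increases $t$. The other three
moves keep $t$, so we must show $F(\sigma)\subseteq F(\sigma')$. This is trivial if
$t=b$. If $t<b$, each of the three leaves the contents nonempty with the same first
entry, by Figure~\ref{fig:moves}. Each also preserves $M(d)[t]$ for all
$d\in\dom M$, since only \textsc{Push} changes an existing array, and there
\eqref{eq:nowrap} applies with $k=t$. Hence $F(\sigma)\subseteq F(\sigma')$.

(c) By (a), all five states have the same top index $t$, so
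$F(\sigma_2)\subseteq F(\sigma_3)\subseteq F(\sigma_4)\subseteq F(\sigma_5)$. The
first of these sets is nonempty because $t<b_2$. Then so is the second, which
therefore contains $(c_3,x)$ for $x=M_3(c_3)[t]$. From $(c_3,x)\in F(\sigma_4)$ we
get $M_4(c_3)[t]=x$. From $(c_3,x)\in F(\sigma_5)$ we get $t<b_5$ and
$M_5(c_5)[t]=x$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

\subsection{Summary}

The logical atomicity of the resizable Chase-Lev deque follows from the fact that
four moves respect one order on states. Neither the sequence in which arrays were
replaced nor the states at those moments need to be recorded. Our result covers the
main theorem of~\cite{choi}. We have not treated the two extensions in that thesis,
on hazard pointers and on safety under relaxed memory.

\subsection{Related Work}

The closest work is that of Choi~\cite{choi}, and we take several things from it:
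the program, the specification with private postconditions, the sharing of half
permissions between owner and invariant, and the commit points of \texttt{pop} and
of a successful \texttt{steal}. The preservation of the first task, and its use
along a chain of snapshots in \texttt{steal}, are also due to Choi. Our
contribution is to extend that property to all arrays at once through the set
$F(\sigma)$, which removes the eras, the archive and both ghost maps. In addition,
we commit \texttt{push} at its array write, which lets the inequality $\beta\le b$
account for every store to the bottom index.

Ghost state for an arbitrary preorder is due to Timany and Birkedal~\cite{tb}.
Summarizing interference by a reflexive and transitive relation goes back to the
rely-guarantee method of Jones~\cite{jones}.

Mutluergil and Tasiran~\cite{mt} combine Owicki-Gries annotations with reduction
and abstraction over several intermediate programs. Our proof needs no intermediate
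program and includes resizing. Allain and Scherer~\cite{as} identify an external,
future-dependent linearization point in the deque of the Saturn library, and
develop prophecy abstractions to handle it. Their program and specification differ
from ours, and we do not claim to subsume their result. For
Theorem~\ref{thm:main}, every call commits at one of its own steps, using only what
it already knows.

Zhang, Gregersen and Tassarotti~\cite{zgt} show that linearizability implies
logical atomicity in Iris. That route still needs a linearizability proof as its
input, and it instruments the program with prophecy variables. We do not use it.

\subsection{Future Work}

The natural next step is to mechanize the proof, which uses only standard ghost
state. The order also tolerates more than this program does. \textsc{Resize} does
not require the new array to be larger. Replaced arrays need not be immutable
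either: a write to one goes up in the order, provided that any value written to the
slot of $t$ is $M(c)[t]$. This suggests using the same order for variants that
shrink or reuse their arrays, which we have not verified.

\end{document}
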